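\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fW}{\mathfrak W}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dv}{\operatorname{div}}

\title[Harmonic measure for nonlocal boundary-value problems]{Harmonic measure and $L^p$ data for nonlocal problems with local boundary conditions}
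\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlocal equations, heterogeneous localization, harmonic measure, $L^p$ Dirichlet problem, chord-arc domains, Carleson measures}
\subjclass[2020]{45K05, 31B25, 42B37, 35J25}

\begin{document}

\begin{abstract}
We study nonlocal diffusion equations whose horizon of interaction vanishes at the boundary, so that boundary conditions can be prescribed in the classical way. The existing theory is variational and takes Dirichlet data in $H^{1/2}$. We treat data in $L^p$ on rough domains by analyzing the harmonic measure of the nonlocal operator.

If the horizon vanishes fast enough, then on every bounded open set the nonlocal and classical harmonic measures are mutually absolutely continuous, with reverse H\"older bounds. Dahlberg's $L^2$ theorem and the geometric characterization of $L^p$ solvability therefore hold for the nonlocal problem. For a horizon proportional to the distance to the boundary, we prove $L^p$ solvability on chord-arc domains under a Carleson condition on the horizon, uniformly in the horizon parameter. This condition cannot be dropped. On a smooth domain we construct a smooth horizon, admissible in the variational theory, for which the nonlocal harmonic measure is singular and $L^p$ solvability fails for every finite $p$.
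\end{abstract}

\maketitle

\section{Introduction}

Nonlocal models of diffusion replace the Laplacian on a domain $\Omega\subset\R^d$ by an integral operator
\begin{equation}\label{eq:L}
\cL u(x)=2\int_\Omega\gamma(x,y)\big(u(x)-u(y)\big)\,dy ,
\end{equation}
where the symmetric kernel $\gamma\ge0$ vanishes beyond a distance called the horizon. For an integrable kernel with constant horizon, functions of finite energy have no trace. Boundary conditions are then usually replaced by constraints on a layer of positive volume \cite{DGLZ}.

Heterogeneous localization keeps the classical boundary conditions by letting the horizon shrink to zero at $\pO$. Trace theorems for the resulting energy spaces were proved in \cite{TD,DMT,Foss}, and applied to local-nonlocal coupling in \cite{TTD}. Scott and Du \cite{SD0} established a Green's identity, well-posedness and the local limit for a horizon that vanishes quadratically at the boundary of a $C^2$ domain. They later treated Lipschitz domains, nonlinear energies and more general horizons, including those that vanish linearly \cite{SD1,SD2}. Convergence rates and discretizations are studied in \cite{HST,CLQ}.

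These results concern solutions of finite energy. In the linear case the Dirichlet data lie in $H^{1/2}(\pO)$, which excludes even the indicator function of a boundary patch. They do not say whether a bounded solution is determined by its boundary values almost everywhere. For the Laplacian such questions are settled by the study of harmonic measure. Dahlberg \cite{D77,D79} solved the Dirichlet problem with $L^2$ data on Lipschitz domains, David and Jerison \cite{DJ} treated $L^p$ data on chord-arc domains, and the domains on which $L^p$ solvability holds were characterized in \cite{AHMMT}.

We are interested in whether a nonlocal operator with local boundary conditions has such a theory. The obstruction is that a variable horizon produces ghost forces, so that $\cL$ does not annihilate affine functions. When the horizon is proportional to the distance to $\pO$, this defect has the same relative size at every scale. It can then accumulate without bound on the way to the boundary, however small the constant of proportionality is. We give conditions under which it does not, and an example in which it does.

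\subsection{Main results}

Let $d\ge2$, let $\Omega$ be a bounded open set, and put $\lambda(x)=\dist(x,\pO)$. We use the kernel of \cite{SD0},
\[
\gamma(x,y)=\frac12\left[\frac1{\eta(x)^{d+2}}\,\rho\Big(\frac{y-x}{\eta(x)}\Big)+\frac1{\eta(y)^{d+2}}\,\rho\Big(\frac{y-x}{\eta(y)}\Big)\right].
\]
The profile $\rho\ge0$ is a bounded radial Borel function such that, for some $\rho_0,r_0>0$,
\begin{equation}\label{Arho}
\supp\rho\subset B(0,1),\qquad \rho\ge\rho_0\ \text{ on }B(0,r_0),\qquad \int z\otimes z\,\rho(z)\,dz=I. \tag{$\mathrm A_\rho$}
\end{equation}
The horizon $\eta\in C^2(\Omega)$ satisfies
\begin{equation}\label{Aeta}
0<\eta\le\eps_0\lambda,\qquad \lambda|\nabla\eta|+\lambda^2|\nabla^2\eta|\le C_0\,\eta, \tag{$\mathrm A_\eta$}
\end{equation}
where $\eps_0$ is small in terms of $d$, $\rho$ and $C_0$. Both assumptions are in force throughout.

For small $\delta$, \eqref{Aeta} holds for the horizon $\eta\approx\min\{\delta,\lambda^2\}$ constructed in \cite{SD0}. It also holds for the horizons $\eta=\delta\hat\lambda^N$, $N\ge1$, which are the model cases of \cite{SD1,SD2}. Here $\hat\lambda$ is a \emph{generalized distance}: a smooth function with $\hat\lambda\approx\lambda$ and $|\nabla^k\hat\lambda|\le C_k\lambda^{1-k}$. Every proper open subset of $\R^d$ has one \cite{Stein}.

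We show in Section \ref{sec:measure} that the variational solution of $\cL u=0$ with Lipschitz boundary data $f$ is
\[
u_f(x)=\int_{\pO}f\,d\omega_\cL^x
\]
for a probability measure $\omega_\cL^x$, the \emph{nonlocal harmonic measure}. This formula defines $u_f$ for more general $f$. We write $\omega^x$ and $G$ for the harmonic measure and Green function of $-\Delta$.

Let $\sigma$ be the $(d-1)$-dimensional Hausdorff measure on $\pO$. The boundary is \emph{Ahlfors regular} if $\sigma(B(\xi,r))\approx r^{d-1}$ for $\xi\in\pO$ and $r<\diam\Omega$. In that case, $L^p$ solvability of the Dirichlet problem means the estimate
\begin{equation}\label{Dp}
\|N_*u_f\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)}\quad\forall f\in C(\pO),\qquad N_*u(\xi):=\sup_{|x-\xi|<2\lambda(x)}|u(x)|. \tag{$\mathrm D_p$}
\end{equation}

Our first main result assumes nothing about $\pO$. It is stated in terms of the number
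\[
\Lambda:=\sup_{x\in\Omega}\int_\Omega G(x,y)\,\frac{\eta(y)^4}{\lambda(y)^6}\,dy .
\]

\begin{theorem}\label{thm:A}
For each $q>1$ there are $\Lambda_0>0$ and $C$, depending only on $d,\rho,C_0,q$, with the following property. If $\Omega$ is any bounded open set and $\Lambda\le\Lambda_0$, then for all $x\in\Omega$ and all Borel $f\ge0$,
\[
\Big(\int f\,d\omega_\cL^x\Big)^q\le C\int f^q\,d\omega^x
\qquad\text{and}\qquad
\Big(\int f\,d\omega^x\Big)^q\le C\int f^q\,d\omega_\cL^x .
\]
In particular, $\omega_\cL^x$ and $\omega^x$ have the same null sets.
\end{theorem}

Since $\int G(x,y)\,dy\le(\diam\Omega)^2$, on every bounded open set we have $\Lambda=O(\delta)$ for $\eta\approx\min\{\delta,\lambda^2\}$, and $\Lambda=O(\delta^4)$ for $\eta=\delta\hat\lambda^N$ with $N\ge3/2$. If $\pO$ is Ahlfors regular, the standard bound $\int_{\{\lambda<t\}}G(x,y)\,dy\le Ct^2$ gives
\begin{equation}\label{eq:Dini}
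\Lambda\le C\sum_{k\in\mathbb Z}\ \sup_{2^{k}\le\lambda<2^{k+1}}(\eta/\lambda)^4 ,
\end{equation}
which covers every $N>1$.

\begin{corollary}\label{cor:A}
Let $\pO$ be Ahlfors regular and let $\Lambda\le\Lambda_0(q)$. If one of $\cL$ and $-\Delta$ satisfies $(\mathrm D_p)$, then the other satisfies $(\mathrm D_{pq})$. Consequently:
\begin{enumerate}
\item[i)] If $\Omega$ is a Lipschitz domain and $\Lambda$ is small enough, then $\cL$ satisfies $(\mathrm D_2)$.
\item[ii)] Let $d\ge3$, let $\Omega$ satisfy the interior corkscrew condition, and let $\Lambda\le\Lambda_0(2)$. Then $\cL$ satisfies $(\mathrm D_p)$ for some $p<\infty$ if and only if $\pO$ is uniformly rectifiable and $\Omega$ satisfies the weak local John condition of \cite{AHMMT}.
\end{enumerate}
\end{corollary}

The same estimates give $L^2$ solvability of the Neumann problem. On a Lipschitz domain, define the nonlocal Dirichlet-to-Neumann map on $H^{1/2}(\pO)$ by $\langle\cN_\cL f,g\rangle=\cB(u_f,u_g)$, where $\cB$ is the energy form \eqref{eq:B}. Let $\cN$ be the classical map.

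\begin{theorem}\label{thm:N}
Let $\Omega$ be a Lipschitz domain with connected boundary, and suppose that $\vartheta:=\sup\eta^2/\lambda^3\le1$. Then $\cN_\cL-\cN$ is bounded on $L^2(\sigma)$, with norm at most $C(d,\rho,C_0,\Omega)\vartheta$. If $\vartheta$ is small enough, then $\cN_\cL$ is an isomorphism from $H^1(\pO)/\R$ onto the functions in $L^2(\sigma)$ with mean zero.
\end{theorem}

Our second main result reaches the scale-invariant case $\eta\approx\delta\lambda$, in which the sum in \eqref{eq:Dini} diverges. A \emph{chord-arc domain} is a domain with Ahlfors regular boundary that satisfies the interior and exterior corkscrew conditions and the Harnack chain condition. Lipschitz domains are examples. Put
\[
\alpha(x):=\sup_{B(x,\lambda(x)/2)}\eta\,|\nabla^2\eta|,\qquad
\|\alpha\|_{\mathcal C}:=\sup_{\xi\in\pO,\ r>0}\ \frac1{r^{d-1}}\int_{\Omega\cap B(\xi,r)}\frac{\alpha^2}{\lambda}\,dx .
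\]

\begin{theorem}\label{thm:B}
Let $\Omega$ be a bounded chord-arc domain, and let $\eps_0$ be small also in terms of its chord-arc constants. If $\|\alpha\|_{\mathcal C}<\infty$, then there is $p_0<\infty$ such that $\cL$ satisfies $(\mathrm D_p)$ for all $p>p_0$. The exponent $p_0$ and the constant in $(\mathrm D_p)$ depend only on $d,\rho,C_0$, the chord-arc constants, an upper bound for $\|\alpha\|_{\mathcal C}$, and (for the constant) $p$. For $f\in L^p(\sigma)$, the solution $u_f$ converges to $f$ nontangentially $\sigma$-almost everywhere.
\end{theorem}

The Carleson norm is not required to be small. It is finite whenever the sum in \eqref{eq:Dini} is. It is also bounded uniformly in $\delta$ for $\eta=\delta\hat\lambda$, if $\hat\lambda$ is adapted to the boundary. On a Lipschitz domain one can take a partition of unity and patch together the functions $t$ of \eqref{eq:t}. On a chord-arc domain one can take the smooth distance $(\int|x-\xi|^{-d}d\sigma(\xi))^{-1}$ of \cite{DFM}; see \cite{FLM}.

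Our third main result shows that an arbitrary generalized distance will not do.

\begin{theorem}\label{thm:C}
There are a bounded $C^\infty$ domain $\Omega$, a nonempty open set $P\subset\pO$ and a generalized distance $\hat\lambda$ such that the following holds for $\eta=\delta\hat\lambda$ and every sufficiently small $\delta>0$. The restriction of $\omega_\cL^x$ to $P$ is nonzero and singular with respect to $\sigma$. Hence $(\mathrm D_p)$ fails for every $p<\infty$. Moreover, $\cL u=0$ has a bounded positive solution that tends to zero at every boundary point outside a compact set of surface measure zero.
\end{theorem}

The horizon in Theorem \ref{thm:C} belongs to the class for which \cite{SD1,SD2} prove well-posedness in the energy space and convergence to the Laplacian. The energy theory therefore does not detect whether a localization is suitable for rough data.

The closest local results concern elliptic operators with variable coefficients. Theorem \ref{thm:A} is in the spirit of the perturbation theory of Fefferman, Kenig and Pipher \cite{FKP}. Theorem \ref{thm:B} is a nonlocal counterpart of the theorem of Kenig and Pipher \cite{KP} and of its chord-arc version in \cite{HMMTZ}. Theorem \ref{thm:C} is a counterpart of the examples in \cite{CFK,MM}, and borrows their lacunary layers. We also use the boundary-localized convolution of \cite{SD0}, the flux of a nonlocal interaction in the sense of \cite{LS}, and a self-improvement argument of the type in \cite{BL}. Our integration by parts in Section \ref{sec:linear} adapts that of \cite{KP}, and logarithms of positive solutions are used for a related purpose in \cite{FLM}. To our knowledge, harmonic measure has not been studied before for the operator \eqref{eq:L} with heterogeneous localization.

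Section \ref{sec:operator} contains the flux estimates and a Harnack inequality that is uniform in the horizon. Section \ref{sec:measure} constructs $\omega_\cL$. Theorems \ref{thm:A} and \ref{thm:N} are proved in Section \ref{sec:classical}, Theorem \ref{thm:B} in Section \ref{sec:linear}, and Theorem \ref{thm:C} in Section \ref{sec:singular}. Section \ref{sec:conclusion} lists open questions.

\subsection{Notation and function spaces}

Unless stated otherwise, the constants in $c$, $C$, $\lesssim$ and $\approx$ depend only on $d,\rho,C_0$. We write $x=(x',x_d)$ and $B_x=B(x,2\eta(x))$. By \eqref{Aeta}, $\eta\approx\eta(x)$ on $B(x,3\lambda(x)/4)$, the function $\gamma(x,\cdot)$ is supported in $B_x$, and
\[
\Phi(x):=\int\gamma(x,y)\,dy\approx\eta(x)^{-2}.
\]
For $|z|<1$, the contraction principle shows that $x\mapsto x+\eta(x)z$ is a diffeomorphism of $\Omega$. Its Jacobian is $1+z\cdot\nabla\eta$. The preimage of $y$ is denoted by $y_z$, and lies in $B_y$. A \emph{solution} is a locally bounded Borel function with $\cL u=0$ at every point of the set considered.

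By symmetry, the energy form is
\begin{equation}\label{eq:B}
\begin{split}
\cB(u,w)&:=\iint\gamma(x,y)\big(u(y)-u(x)\big)\big(w(y)-w(x)\big)\,dy\,dx\\
&=\iint\rho(z)\,\frac{u(x+\eta(x)z)-u(x)}{\eta(x)}\,\frac{w(x+\eta(x)z)-w(x)}{\eta(x)}\,dz\,dx .
\end{split}
\end{equation}
If $u$ has compact support, then $\cB(u,w)=\int u\,\cL w=\int w\,\cL u$. We put
\[
|Dw|^2(x):=\int\gamma(x,y)\big(w(y)-w(x)\big)^2dy,\qquad \fW:=\{w\in L^2(\Omega):\cB(w,w)<\infty\}.
\]
Let $\fW_0$ be the closure of $C_c^\infty(\Omega)$ in the Hilbert space $\fW$. It contains all compactly supported functions in $L^2(\Omega)$. Fix a radial $\theta_0\in C_c^\infty(B(0,r_0))$ with $\theta_0\ge0$ and integral $1$, and define the boundary-localized convolution
\[
\bar w(x):=\int\theta_0(z)\,w(x+\eta(x)z)\,dz .
\]
The following facts are essentially in \cite{SD0}. We include the proof because $\Omega$ is arbitrary here.

\begin{lemma}\label{lem:spaces}
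\begin{enumerate}
\item[i)] We have $\eta^{-1}|w-\bar w|+|\nabla\bar w|\lesssim|Dw|$.
\item[ii)] The embeddings $H^1(\Omega)\subset\fW$ and $H^1_0(\Omega)\subset\fW_0$ are continuous. The map $w\mapsto\bar w$ is bounded from $\fW$ to $H^1(\Omega)$ and from $\fW_0$ to $H_0^1(\Omega)$. For $w\in\fW_0$ we have $\|w\|_{L^2}\lesssim\diam(\Omega)\,\cB(w,w)^{1/2}$.
\item[iii)] Let $f$ be Lipschitz on $\R^d$, let $\Theta$ be Lipschitz on $\R$, and let $u-f\in\fW_0$. Then $\Theta(u)-\Theta(f)\in\fW_0$ and $\overline{\Theta(u)}-\Theta(f)\in H_0^1(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), subtract the constant $w(x)$, differentiate the kernel of the convolution, and use $\gamma(x,y)\gtrsim\eta(x)^{-d-2}$ for $|y-x|<r_0\eta(x)$.

For the embeddings, write the difference quotients in \eqref{eq:B} as $\int_0^1z\cdot\nabla w(x+s\eta(x)z)\,ds$ and change variables. The convolution preserves compactness of supports. The rest of ii) follows from i) and the classical Poincar\'e inequality for $\bar w$.

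For iii), take $\varphi_n\in C_c^\infty(\Omega)$ converging to $u-f$ in $\fW$. The functions $\Theta(f+\varphi_n)-\Theta(f)$ have compact support, are bounded in $\fW$, and converge in $L^2$ to $\Theta(u)-\Theta(f)$. So the limit is in $\fW_0$. Finally, $\overline{\Theta(f)}-\Theta(f)$ has bounded gradient and is $O(\lambda)$, so it lies in $H^1_0(\Omega)$.
\end{proof}

\section{The nonlocal operator: flux and Harnack inequality}\label{sec:operator}

\subsection{The flux}

For a locally Lipschitz function $W$, define
\begin{equation}\label{eq:J}
J_W(y):=\int\!\!\int_0^1\rho(z)\,z\,\frac{W(x+\eta(x)z)-W(x)}{\eta(x)\,(1+s\,z\cdot\nabla\eta(x))}\,ds\,dz,\qquad x=y_{sz}.
\end{equation}
If $W$ and $\eta$ are affine, then $J_W=A(\nabla\eta)\nabla W$, where
\[
A(p):=\int\!\!\int_0^1\frac{\rho(z)\,z\otimes z}{1+s\,z\cdot p}\,ds\,dz .
\]
The matrix $A(p)$ is symmetric, smooth and even in $p$, and $A(0)=I$. Its normal component at the boundary is the source of the logarithmic constant that appears in the Green's identities of \cite{SD0,SD2} for linear localization.

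\begin{lemma}\label{lem:flux}
For locally Lipschitz $W\in H^1(\Omega)$ and $w\in\fW$,
\begin{equation}\label{eq:flux}
\cB(W,w)=\int J_W\cdot\nabla\bar w+\int(w-\bar w)\,\cL W .
\end{equation}
For any locally Lipschitz $W$ and almost every $x$, with the oscillation understood as essential,
\begin{equation}\label{eq:osc}
|J_W-A(\nabla\eta)\nabla W|+\eta\,|\cL W|\lesssim\osc_{B_x}\nabla W+\alpha\,|\nabla W| .
\end{equation}
If $W\in C^3(B_x)$, then at $x$
\begin{equation}\label{eq:cons}
|J_W-\nabla W|+\eta\,|\cL W+\Delta W|\lesssim\frac{\eta^2}{\lambda^2}\,[W],\qquad [W](x):=\sum_{j=1}^3\lambda(x)^{j-1}\sup_{B_x}|\nabla^jW| .
\end{equation}
\end{lemma}

\begin{proof}
Write the difference quotient of $\bar w$ in \eqref{eq:B} as an integral of $\nabla\bar w$, and substitute $y=x+s\eta(x)z$. This gives $\cB(W,\bar w)=\int J_W\cdot\nabla\bar w$. By Lemma \ref{lem:spaces},
\[
\iint\gamma(x,y)\,|W(x)-W(y)|\,|w-\bar w|(x)\,dy\,dx\lesssim\int|DW|\,|Dw|<\infty .
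\]
So Fubini's theorem gives $\cB(W,w-\bar w)=\int(w-\bar w)\cL W$, and \eqref{eq:flux} follows.

In \eqref{eq:J}, the difference quotient of $W$ is $z\cdot\nabla W(y)+O(\osc_{B_y}\nabla W)$, and $\nabla\eta(x)=\nabla\eta(y)+O(\alpha(y))$. This proves the bound for $J_W$ in \eqref{eq:osc}. If $W\in C^3$, then the fraction in \eqref{eq:J} equals
\[
z\cdot\nabla W+\big(\tfrac12-s\big)\eta\,z\cdot\nabla^2W\,z-s\,(z\cdot\nabla\eta)(z\cdot\nabla W)+O\big(\eta^2\lambda^{-2}[W]\big),
\]
with all functions evaluated at $y$. The second and third terms are even in $z$, so they do not contribute to $J_W$. This proves the bound for $J_W$ in \eqref{eq:cons}.

A change of variables in each half of $\gamma$ gives
\[
\cL W(x)=\int\rho(z)\left[\frac{W(x)-W(x+\eta(x)z)}{\eta(x)^2}+\frac{W(x)-W(y)}{\eta(y)^2(1+z\cdot\nabla\eta(y))}\right]dz,\qquad y=x_z .
\]
Here $x-y=\eta(y)z$, and therefore
\[
\eta(y)(1+z\cdot\nabla\eta(y))=\eta(y)+\nabla\eta(y)\cdot(x-y)=\eta(x)\big(1+O(\alpha(x))\big).
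\]
Expand $W$ at $x$. The linear terms of the two fractions cancel up to $O(\alpha|\nabla W|/\eta)$, which gives the rest of \eqref{eq:osc}. If $W\in C^3$, each quadratic term is $-\frac12z\cdot\nabla^2W(x)z\,(1+O(\eta/\lambda))$, and the remainder is $O(\eta\sup_{B_x}|\nabla^3W|)$. Since $\alpha\lesssim\eta^2/\lambda^2$, this gives the rest of \eqref{eq:cons}.
\end{proof}

\subsection{The Harnack inequality}

\begin{lemma}\label{lem:harnack}
If $u\ge0$ is a solution in $B(x,\lambda(x)/2)$, then $\sup u\lesssim\inf u$ on $B(x,\lambda(x)/16)$.
\end{lemma}

\begin{proof}
Fix $y\in B(x,\lambda(x)/16)$ and $\ell\in[\lambda(x)/100,\lambda(x)/6]$. In this proof $B_r=B(y,r)$, and $r$ also denotes the distance to $y$. We show that
\begin{equation}\label{eq:means}
\ell^{-d}\int_{B_\ell}u\lesssim u(y)\lesssim\ell^{-d}\int_{B_{2\ell}}u .
\end{equation}
The lemma follows by using the upper bound with $\ell=\lambda(x)/100$ at one point and the lower bound with $\ell=\lambda(x)/6$ at another.

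Let $R=M\eta(y)$. The large constant $M$ is fixed below, and $\eps_0$ is then taken so small that $R\le\ell/4$. The equation says that $u=\Phi^{-1}\int\gamma(\cdot,z)u(z)\,dz$. Using it once for the upper bound, and $O(M)$ times for the lower bound, we get
\begin{equation}\label{eq:small}
c(M)\,u(y)\le R^{-d}\int_{B_R}u\le C(M)\,u(y).
\end{equation}
Put
\[
k=R^{1/2}(R^2+r^2)^{-d/2-1/4}+\ell^{-d}.
\]
Then $k\lesssim R^{-d}$ and $\int_{B_{2\ell}}k\lesssim1$. Choose a smooth radial $b\ge0$ supported in $B_R$, with $|\nabla^jb|\lesssim R^{-d-j}$ for $j=0,1,2$, such that $\int_{B_r}(b-k)>0$ for all $0<r\le2\ell$. Let $\psi_\pm$ be the smooth radial functions that vanish at $r=\ell$ and solve
\[
-\Delta\psi_+=k,\qquad-\Delta\psi_-=b-k .
\]
Both decrease in $r$ on $B_{2\ell}$, and $|\nabla^j\psi_\pm|\lesssim(R+r)^{2-d-j}$ there for $j=1,2,3$. By \eqref{eq:cons},
\[
|\cL\psi_\pm+\Delta\psi_\pm|\lesssim\eta(y)(R+r)^{-d-1}\lesssim k/M\qquad\text{on }B_\ell .
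\]
Fix $M$ so that the left side is at most $k/2$.

Let $\psi$ be the product of $\psi_+$ and a smooth cutoff that equals $1$ on $B_{3\ell/4}$ and is supported in $B_\ell$. Then $\cL\psi\ge k/2$ on $B_{\ell/2}$. Elsewhere $|\cL\psi|\lesssim\ell^{-d}$, and $\cL\psi$ is supported in $B_{2\ell}$. From $\int u\,\cL\psi=0$ we get $R^{-d}\int_{B_R}u\lesssim\ell^{-d}\int_{B_{2\ell}}u$.

Now let $\psi=\psi_-$ on $B_\ell$ and $\psi=0$ elsewhere. On $B_\ell$ we have $\cL\psi\le\cL\psi_-\le b-k/2$, and outside $B_\ell$ we have $\cL\psi\le0$. From $\int u\,\cL\psi=0$ we get $\ell^{-d}\int_{B_\ell}u\lesssim R^{-d}\int_{B_R}u$. With \eqref{eq:small}, this proves \eqref{eq:means}.
\end{proof}

\begin{corollary}\label{cor:log}
Let $u>0$ be a solution in $B(x,\lambda(x)/2)$, let $v=\log u$, and let $0<p\neq1$. On $B(x,\lambda(x)/32)$,
\begin{equation}\label{eq:conv}
\cL v\approx|Dv|^2,\qquad(1-p)\,\cL(u^p)\approx u^p|Dv|^2,\qquad|D(u^p)|\lesssim u^p|Dv|,
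\end{equation}
where the constants in the last two relations also depend on $p$. Moreover,
\begin{equation}\label{eq:cacc}
\int_{B(x,\lambda(x)/64)}|Dv|^2\lesssim\lambda(x)^{d-2}.
\end{equation}
\end{corollary}

\begin{proof}
Since $\cL u=0$, for any smooth $\Theta$ we have
\[
\cL\Theta(u)(y)=-2\int\gamma(y,z)\big[\Theta(u(z))-\Theta(u(y))-\Theta'(u(y))(u(z)-u(y))\big]dz .
\]
By Lemma \ref{lem:harnack}, $u(z)\approx u(y)$ in this integral, so Taylor's theorem gives \eqref{eq:conv}. Let $\zeta$ be a smooth cutoff between the balls of radii $\lambda(x)/64$ and $\lambda(x)/32$. Then
\[
\int\zeta|Dv|^2\lesssim\int\zeta\,\cL v=\int(v-v(x))\,\cL\zeta\lesssim\lambda(x)^{d-2},
\]
by Lemma \ref{lem:harnack} and \eqref{eq:cons}.
\end{proof}

\section{The nonlocal harmonic measure}\label{sec:measure}

For $f\in H^1(\Omega)$, Lemma \ref{lem:spaces} and the Lax--Milgram theorem give a unique $u_f\in f+\fW_0$ with $\cB(u_f,\varphi)=0$ for all $\varphi\in\fW_0$. This is the weak solution of \cite{SD0}. It satisfies $u_f=\Phi^{-1}\int\gamma(\cdot,y)u_f(y)\,dy$ almost everywhere, and we use the right side to define it at every point.

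Let $(X_n)$ be the Markov chain on $\Omega$ with transition density $\gamma(x,y)/\Phi(x)$. Then $\E_xw(X_1)-w(x)=-\cL w(x)/2\Phi(x)$. The next proof follows a familiar argument for reversible chains; compare \cite{ALP}.

\begin{proposition}\label{prop:chain}
Almost surely $X_n$ converges to a point $X_\infty\in\pO$. If $f$ is Lipschitz on $\R^d$, then $u_f(x)=\E_xf(X_\infty)$.
\end{proposition}

\begin{proof}
Let $m=\max_{\pO}f$. Then $(f-m)_+\in H_0^1(\Omega)$, so $(u_f-m)_+\in\fW_0$ by Lemma \ref{lem:spaces}. Testing with this function gives $u_f\le m$. A lower bound follows in the same way. Thus $u_f(X_n)$ is a bounded martingale.

For compact $K\subset\Omega$, let $s\in\fW_0$ solve $\cL s=\mathbf 1_K$ weakly. Testing with its negative part gives $s\ge0$. The law of $X_n$ is absolutely continuous for $n\ge1$, and that of $X_1$ has a bounded density. Hence
\[
\E_x\sum_{n\ge1}\frac{\mathbf 1_K(X_n)}{2\Phi(X_n)}\le\E_xs(X_1)<\infty ,
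\]
and the chain leaves every compact set for good.

Given $w\in\fW_0$, let $s$ minimize $\cB(s,s)$ among the functions $s\in\fW_0$ with $s\ge|w|$. Then $\cL s\ge0$ almost everywhere, and $\cB(s,s)\le\cB(w,w)$. The maximal inequality for the supermartingale $s(X_n)$ gives
\[
\PP_x\Big(\sup_{n\ge1}|w(X_n)|>a\Big)\le a^{-1}\,\E_xs(X_1)\le C(x)\,a^{-1}\,\cB(w,w)^{1/2}.
\]
Approximating $w$ by functions with compact support, we conclude that $w(X_n)\to0$ almost surely.

Take $w=u_f-f$. It follows that $f(X_n)$ converges to the limit of the martingale $u_f(X_n)$. The coordinate functions give the convergence of $X_n$, and then the formula for $u_f$ follows.
\end{proof}

We define $\omega_\cL^x$ to be the law of $X_\infty$ under $\PP_x$. For bounded Borel $f$, the function $u_f(x)=\int f\,d\omega^x_\cL$ is a solution by the Markov property.

\section{Consistency with the classical boundary-value problems}\label{sec:classical}

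For smooth $W\in H^1(\Omega)$ and $w\in\fW$, put
\[
\cE(W,w):=\int(J_W-\nabla W)\cdot\nabla\bar w+\int(\cL W+\Delta W)(w-\bar w).
\]
The same definition applies if $W$ is only $C^3$. By Lemma \ref{lem:spaces} and \eqref{eq:cons},
\begin{equation}\label{eq:E}
|\cE(W,w)|\lesssim\int\frac{\eta^2}{\lambda^2}\,[W]\,|Dw| .
\end{equation}

\subsection{The Dirichlet problem}

The idea is to test the equation for a power of $u_f$ with the Green function of a classical Schr\"odinger operator. The potential is chosen to absorb the error \eqref{eq:E}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By approximation, we may assume that $f$ is Lipschitz on $\R^d$ and lies between two positive constants. Put $u=u_f$ and $v=\log u$. Fix $x\in\Omega$.

\emph{Step 1: the test functions.} Let $V=\eta^4/\hat\lambda^6$, where $\hat\lambda$ is Stein's generalized distance. Write $G$ also for the Green operator. Then $\|GV\|_\infty\lesssim\Lambda$. Keeping only the contribution of a ball of radius $\lambda/2$ in $GV$, we see that $\lambda^2V\lesssim\Lambda$. Also $|\nabla^jV|\lesssim V\lambda^{-j}$ for $j=1,2$.

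Let $\psi\ge0$ be a smooth bump at scale $\lambda(x)$, radial about $x$, supported in $B(x,\lambda(x)/16)$, and with integral $1$. Let $M\ge1$ be a constant to be chosen in terms of $q$, and assume that $M\Lambda$ is small. Define
\[
W_\pm=\sum_{n\ge0}(\pm M)^nW_n,\qquad W_0=G\psi,\qquad W_{n+1}=G(VW_n).
\]
We have $\|W_n\|_\infty\le(C\Lambda)^n\|W_0\|_\infty$ and, by the symmetry of $G$, $\int VW_n\le(C\Lambda)^{n+1}$. Also $\int|\nabla W_{n+1}|^2=\int VW_nW_{n+1}$. So the series converges in $L^\infty\cap H_0^1$, and
\[
-\Delta W_\pm=\psi\pm MVW_\pm\in L^1(\Omega).
\]
Clearly $W_+\ge0$, and $W_-\ge0$ by the maximum principle. Comparison in $B(x,3\lambda(x)/4)$ gives $W_\pm\gtrsim\lambda(x)^{2-d}$ on $B(x,\lambda(x)/2)$. Since $MV\le\lambda^{-2}$, the classical Harnack inequality and Schauder estimates yield
\begin{equation}\label{eq:Wb}
[W_\pm]\lesssim W_\pm/\lambda\qquad\text{in }\Omega,
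\end{equation}
with a constant independent of $M$.

Consider Brownian motion with generator $\Delta$ and initial density $\psi$. Let $\xi$ be its exit point from $\Omega$, and let $\mathcal A$ be the integral of $V$ along the path up to the exit time. For Lipschitz $Z$, let $h_Z$ be the harmonic function with $h_Z-Z\in H_0^1(\Omega)$. Kac's moment formula \cite{CZ} reads
\[
\E[\mathcal A^nZ(\xi)]=n!\int VW_{n-1}h_Z\qquad(n\ge1).
\]
Also $\E Z(\xi)=\int\psi h_Z=\int Z\,d\omega^x$, since $\psi$ is radial. Summing, and taking $Z=1$ for the second assertion, we get
\begin{equation}\label{eq:FK}
\int(-\Delta W_\pm)\,h_Z=\E\big[Z(\xi)e^{\pm M\mathcal A}\big],\qquad \E e^{a\mathcal A}\le2\quad\text{if }0\le a\le c/\Lambda .
\end{equation}
The last bound is Khas'minskii's lemma.

\emph{Step 2: testing a power of $u$.} Let $0<p\ne1$, $w=u^p$, $Z=f^p$ and $W=W_\pm$. By Lemma \ref{lem:spaces}, $\bar w-h_Z$ is a bounded element of $H_0^1(\Omega)$. Therefore
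\[
\int\nabla W\cdot\nabla\bar w=\int(-\Delta W)(\bar w-h_Z).
\]
By \eqref{eq:conv}, $\cL w\in L^1(\Omega)$. Approximating $W$ boundedly by functions with compact support gives $\cB(W,w)=\int W\cL w$. Now \eqref{eq:flux} and \eqref{eq:FK} give
\begin{equation}\label{eq:main}
\int W\cL w=\int\psi\,w\pm M\int VWw-\E\big[Z(\xi)e^{\pm M\mathcal A}\big]+\cE(W,w).
\end{equation}
By \eqref{eq:E}, \eqref{eq:Wb}, \eqref{eq:conv} and Young's inequality,
\[
|\cE(W,w)|\le C_p\int V^{1/2}Ww\,|Dv|\le\int W|\cL w|+C'_p\int VWw .
\]
Take $M\ge C'_p$. If $p>1$, then $\cL w\le0$, and we use $W_+$ in \eqref{eq:main}. If $p<1$, then $\cL w\ge0$, and we use $W_-$. The result is
\[
\int\psi u^p\le\E\big[f(\xi)^pe^{M\mathcal A}\big]\quad(p>1),\qquad
\E\big[f(\xi)^pe^{-M\mathcal A}\big]\le\int\psi u^p\quad(p<1).
\]

\emph{Step 3.} Let $s=\sqrt q$, and fix $M$ for the two exponents $p=s$ and $p=1/s$. By Lemma \ref{lem:harnack}, $\int\psi u^p\approx u(x)^p$. If $\Lambda$ is small, H\"older's inequality and \eqref{eq:FK} give
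\[
u(x)^s\lesssim\big(\E f(\xi)^q\big)^{1/s},\qquad
\E f(\xi)^{1/q}\lesssim\big(\E\big[f(\xi)^{1/s}e^{-M\mathcal A}\big]\big)^{1/s}\lesssim u(x)^{1/q}.
\]
The first bound is the first assertion. The second, applied to $f^q$, is the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
Theorem \ref{thm:A} gives $(N_*u_f)^q\le CN_*h_{|f|^q}$, where $h_g$ is the classical solution with data $g$. The same holds with the operators exchanged. This proves the first statement.

On a Lipschitz domain, $-\Delta$ satisfies $(\mathrm D_p)$ for some $p<2$ \cite{D77,D79}. Taking $q=2/p$ gives i). Under the hypotheses of ii), the main theorem of \cite{AHMMT} states that $-\Delta$ satisfies $(\mathrm D_p)$ for some $p<\infty$ if and only if the two geometric conditions hold.
\end{proof}

\subsection{The Neumann problem}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Here constants also depend on $\Omega$. For $f\in H^{1/2}(\pO)$, let $h_f$ be the harmonic extension, and write $u_f=h_f+z_f$ with $z_f\in\fW_0$. By interior estimates and Dahlberg's area integral theorem \cite{D80},
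\[
\int\lambda\,[h_f]^2\lesssim\int\lambda\,|\nabla h_f|^2\lesssim\|f\|_{L^2(\sigma)}^2 .
\]
By \eqref{eq:flux} and \eqref{eq:E},
\[
\cB(h_f,w)=\int\nabla h_f\cdot\nabla\bar w+\cE(h_f,w),\qquad|\cE(h_f,w)|\lesssim\vartheta\int\lambda\,[h_f]\,|Dw| .
\]
For $w=z_f$ the first integral vanishes, because $\bar z_f\in H_0^1(\Omega)$. Since $\cB(z_f,z_f)=-\cB(h_f,z_f)$, we get $\cB(z_f,z_f)^{1/2}\lesssim\vartheta\|f\|_{L^2(\sigma)}$. For $w=h_g$ we have $\bar w=w$ by the mean value property, and $|Dw|\lesssim[h_g]$. Hence
\[
|\langle(\cN_\cL-\cN)f,g\rangle|=|\cE(h_f,h_g)-\cB(z_f,z_g)|\lesssim\vartheta\,\|f\|_{L^2(\sigma)}\|g\|_{L^2(\sigma)} .
\]
The operator $\cN_\cL-\cN$ is symmetric and annihilates constants. The map $\cN$ is an isomorphism between the stated spaces \cite{JK,V}. So is $\cN_\cL$, when $\vartheta$ is small.
\end{proof}

\section{Linear localization on chord-arc domains}\label{sec:linear}

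In this section the hypotheses of Theorem \ref{thm:B} hold, and constants may depend on the quantities listed there. Put $\Delta_x=\pO\cap\overline B(x,3\lambda(x))$.

We use two known geometric facts. The first is the theorem of David and Jerison \cite{DJ}. For each $\xi\in\pO$ and $r<\diam\Omega$, the set $\Omega\cap B(\xi,r)$ contains a Lipschitz domain $\Omega'$, with uniformly controlled character at scale $r$, such that $\sigma(\pO'\cap\pO)\ge cr^{d-1}$. Covering $\pO'$ by a bounded number of small balls, we obtain constants $M\ge1$ and $\theta>0$ with the following property. For each $x\in\Omega$ there are a compact set $F\subset\Delta_x$, a number $h\in[\theta\lambda(x),\lambda(x)]$ and orthonormal coordinates such that
\begin{equation}\label{eq:BP}
\sigma(F)\ge2\theta\lambda(x)^{d-1},\qquad\diam F\le\frac h{100M},\qquad F+\{y:M|y'|<y_d<h\}\subset\Omega .
\end{equation}

The second fact concerns the region above the graph of an $M$-Lipschitz function $\psi$. Put $s(y)=y_d-\psi(y')$. There is a smooth function $t$ on $\{s>0\}$ such that, with $\alpha_t(y):=t(y)\sup_{B(y,ct(y))}|\nabla^2t|$ and for all $R>0$,
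\begin{equation}\label{eq:t}
t\approx s,\qquad\partial_dt\approx1,\qquad|\nabla t|+\alpha_t\lesssim1,\qquad\int_{B(0,R)\cap\{s>0\}}\frac{\alpha_t^2}{t}\,dy\lesssim R^{d-1}.
\end{equation}
It is the last coordinate of the inverse of the Dahlberg--Kenig--Ne\v cas--Stein map $(y',t)\mapsto(y',Ct+\psi_t(y'))$, where $\psi_t$ is a mollification of $\psi$ at scale $t$; see \cite{D86,KP}.

\subsection{A lower bound for positive solutions}

\begin{proposition}\label{prop:lower}
There are $c_1,C_1>0$ with the following property. Let $f$ be Lipschitz, and suppose that $u_f\ge0$ in $\Omega\cap B(x,C_1\lambda(x))$. Suppose also that $f\ge1$ on a compact set $E\subset\Delta_x$ with $\sigma(\Delta_x\setminus E)\le\theta\lambda(x)^{d-1}$. Then $u_f(x)\ge c_1$.
\end{proposition}

\begin{proof}
For $0<\eps<1$, put $v=\log((u_f)_++\eps)$. We take $C_1$ so large that all the sets below lie well inside $B(x,C_1\lambda(x))$. There $v$ is the logarithm of a positive solution, so Corollary \ref{cor:log} applies. All constants are independent of $\eps$.

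\emph{Step 1: a sawtooth region.} Replace the set $F$ of \eqref{eq:BP} by $F\cap E$. After a translation and a dilation, $0\in F$ and $h=1$, so that $\lambda(x)\approx1$. Put
\[
\psi(y')=\min_{z\in F}\big(z_d+M|y'-z'|\big).
\]
By \eqref{eq:BP}, the set $U=\{\psi(y')<y_d<1/2\}$ lies in $\Omega$, and $F$ lies on the graph of $\psi$. So the projection $F'$ of $F$ to $\R^{d-1}$ has measure $|F'|\gtrsim1$. Let $s$ and $t$ be as in \eqref{eq:t}, and put $\varrho(y')=\dist(y',F')$.

Choose a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For small $\tau>0$, define
\[
\varphi=\varphi_1\varphi_2,\qquad\varphi_1(y)=\chi\Big(\frac{s(y)}{\varrho(y')+\tau}\Big),\qquad\varphi_2(y)=1-\chi(8y_d).
\]
The function $\varphi$ is Lipschitz and has compact support in $U$. For $y\in U$ with $y_d\le1/3$ we have $s\lesssim\lambda\le s+(1+M)\varrho$. Hence
\[
\lambda\approx s\approx t,\qquad|\nabla\varphi|\lesssim1/t
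\]
on the balls $B(y,cs(y))$ with $y\in\supp\varphi$. Since $\eps_0$ is small, every ball $B_y$ that meets $\supp\varphi$ lies in one of these balls.

Call $y$ \emph{good} if $\varphi\equiv1$ on $B_y$. Call it \emph{bad} if $\varphi$ is neither identically $0$ nor identically $1$ on $B_y$. Within distance $c\lambda(y)$ of a bad point $y$, either $s\approx\varrho+\tau$ or $s\approx1$. The integral of $1/s$ over such points is bounded on each vertical line, and only a bounded set of lines occurs. By \eqref{eq:cacc}, the average of $|Dv|$ on $B(y,c\lambda(y))$ is at most $C/\lambda(y)$. Fubini's theorem therefore gives, uniformly in $\tau$,
\begin{equation}\label{eq:bad}
\int_{\mathrm{bad}}|Dv|\lesssim1 .
\end{equation}

\emph{Step 2: a test function with almost vertical flux.} Write $A=A(\nabla\eta)$ and $a=\alpha+\alpha_t$. Define
\[
Y=\frac{A\nabla t}{A\nabla t\cdot\nabla t},\qquad m=\frac{\partial_dt}{A\nabla t\cdot\nabla t},\qquad W=\varphi\,m\,t .
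\]
Then $Y\cdot\nabla t=1$, $m\approx1$ and $mA\nabla t=(\partial_dt)Y$. Since $A(\cdot)$ is even, $t|\nabla A|\lesssim\lambda|\nabla\eta||\nabla^2\eta|\lesssim\eta|\nabla^2\eta|$. Thus $t(|\nabla Y|+|\nabla m|)\lesssim a(y)$ on $B_y$, for good and bad $y$. Define the vector field
\[
H_i=\varphi\,\delta_{id}+\sum_j\partial_j\big(\varphi\,t\,(Y_i\delta_{jd}-\delta_{id}Y_j)\big).
\]
The sum is the divergence of a compactly supported antisymmetric matrix. It is therefore divergence free, and
\begin{equation}\label{eq:H}
\int H\cdot\nabla\bar v=\int\varphi\,\partial_d\bar v .
\end{equation}
At a good point,
\[
H=e_d+(\partial_dt)Y-(Y\cdot\nabla t)e_d+O(a)=mA\nabla t+O(a)=A\nabla W+O(a),
\]
and $\osc_{B_y}\nabla W\lesssim a$. By \eqref{eq:osc}, the quantity $|J_W-H|+\eta|\cL W|$ is $O(a)$ at good points and $O(1)$ at bad points. It vanishes at all other points.

\emph{Step 3: testing the logarithm.} By \eqref{eq:conv}, \eqref{eq:flux}, \eqref{eq:H} and Lemma \ref{lem:spaces},
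\[
c\int W|Dv|^2\le\cB(W,v)\le\int\varphi\,\partial_d\bar v+C\int_{\mathrm{good}}a|Dv|+C\int_{\mathrm{bad}}|Dv| .
\]
At good points $W\approx t\approx\lambda$. Moreover $\int_{\mathrm{good}}a^2/t\lesssim1$, by \eqref{eq:t} and the Carleson condition on $\alpha$. Young's inequality and \eqref{eq:bad} give $\int\varphi\,\partial_d\bar v\ge-C$. Integrating by parts,
\begin{equation}\label{eq:jensen}
\int\bar v\,d\nu_{\mathrm{top}}\ge\int\bar v\,d\nu_{\mathrm{bot}}-C,\qquad
d\nu_{\mathrm{top}}=-\varphi_1\partial_d\varphi_2\,dy,\qquad d\nu_{\mathrm{bot}}=\varphi_2\partial_d\varphi_1\,dy .
\end{equation}
These measures are nonnegative and have the same mass $T$, with $|F'|\le T\lesssim1$.

The part of $\nu_{\mathrm{bot}}$ above $F'$ has density $\tau^{-1}\chi'(s/\tau)$ and mass $|F'|$. By Lemma \ref{lem:spaces}, $\bar v-\log(f_++\eps)\in H_0^1(\Omega)$. The trace of this function from $U$ vanishes almost everywhere on $F$, because this is true of functions in $C_c^\infty(\Omega)$. Since $f\ge1$ on $F$, the integral of $\bar v$ against this part of $\nu_{\mathrm{bot}}$ has a nonnegative limit as $\tau\to0$. On the remaining part we use $\bar v\ge\log\eps$.

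Thus, for small $\tau$, \eqref{eq:jensen} gives a point $y\in\supp\nu_{\mathrm{top}}$ with
\[
\bar v(y)\ge(1-\theta')\log\eps-C,
\]
where $\theta'>0$ is a fixed lower bound for $|F'|/T$. At this point $1/8\le y_d\le(1+M)s+1/100$, so $\lambda(y)\approx1$. Lemma \ref{lem:harnack} and the Harnack chain condition give
\[
u_f(x)+\eps\ge c\,\eps^{1-\theta'} .
\]
It remains to fix $\eps$ with $\eps^{\theta'}\le c/2$.
\end{proof}

By inner regularity, and by approximating the indicator of a compact set from above by Lipschitz functions, we deduce that for Borel sets $E$,
\begin{equation}\label{eq:crit}
\sigma(\Delta_x\setminus E)\le\tfrac12\theta\lambda(x)^{d-1}\quad\Longrightarrow\quad\omega_\cL^x(E)\ge c_1 .
\end{equation}

\subsection{The nontangential maximal estimate}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Step 1: continuous data.} Let $f$ be Lipschitz and $\xi\in\pO$. Let $b(R)$ be the supremum of $u_f$ on $\Omega\cap B(\xi,R)$, and let $b_0(R)$ be that of $f$ on $\pO\cap B(\xi,R)$. If $b(R)>b_0(R)$, apply Proposition \ref{prop:lower} to $(b(R)-u_f)/(b(R)-b_0(R))$ at the points of $B(\xi,R/C)$. This gives
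\[
b(R/C)\le b(R)-c_1\big(b(R)-b_0(R)\big).
\]
Letting $R\to0$, we find $\limsup_{x\to\xi}u_f(x)\le f(\xi)$. The same argument applies to $-f$. By uniform approximation, $u_f(x)\to f(\xi)$ as $x\to\xi$ for every continuous $f$.

\emph{Step 2: enlarging an open set.} Let $\cM$ be the uncentered maximal operator of $(\pO,\sigma)$. For an open set $O\subset\pO$, put
\[
m_O(y)=\lambda(y)^{1-d}\,\sigma\big(O\cap B(y,4\lambda(y))\big),\qquad O^*=\{\cM\mathbf 1_O>\theta_2\}\supset O .
\]
We claim that, for suitable small constants $\theta_1$ and $\theta_2$,
\begin{equation}\label{eq:enl}
m_O(x)\le\theta_1\quad\Longrightarrow\quad(1+c_1)\,\omega_\cL^x(O)\le\omega_\cL^x(O^*).
\end{equation}
Start the chain at $x$, and let $n\ge1$ be the first time at which $m_O(X_n)>\theta_1$. If $X_\infty\in O$, this time is finite, because $O$ is open and $\pO$ is Ahlfors regular. At this time $\Delta_{X_n}\subset O^*$, provided $\theta_2$ is small in terms of $\theta_1$. The steps of the chain are short, so $\Delta_{X_n}\subset B(X_{n-1},4\lambda(X_{n-1}))$. Since $m_O(X_{n-1})\le\theta_1$, we get $\sigma(O\cap\Delta_{X_n})\le C\theta_1\lambda(X_n)^{d-1}$. For small $\theta_1$, \eqref{eq:crit} gives $\omega_\cL^{X_n}(O^*\setminus O)\ge c_1$. By the strong Markov property, $\omega_\cL^x(O^*\setminus O)\ge c_1\omega_\cL^x(O)$. This is \eqref{eq:enl}.

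\emph{Step 3: iteration.} Let $g\ge0$ be continuous and not identically zero, and put $O_a=\{\cM g>a\}$. The Coifman--Rochberg inequality $\cM((\cM g)^{1/2})\lesssim(\cM g)^{1/2}$ \cite{CR} gives
\[
\cM\mathbf 1_{O_a}\lesssim(\cM g/a)^{1/2}.
\]
Let $|x-\xi|<2\lambda(x)$, so that $m_{O_a}(x)\lesssim\cM\mathbf 1_{O_a}(\xi)$. There is then a constant $K>1$ such that $O_a^*\subset O_{a/K}$ for all $a$, and $m_{O_a}(x)\le\theta_1$ for $a\ge K\cM g(\xi)$. Iterating \eqref{eq:enl}, we obtain
\[
\omega_\cL^x(g>a)\le\omega_\cL^x(O_a)\lesssim\big(\cM g(\xi)/a\big)^\kappa,\qquad\kappa=\frac{\log(1+c_1)}{\log K}.
\]
Take $p_0=\max\{1,2/\kappa\}$ and $g=|f|^{p_0}$. Integrating the distribution function of $|f|$ gives
\[
N_*u_f\lesssim\big(\cM|f|^{p_0}\big)^{1/p_0}.
\]
This proves $(\mathrm D_p)$ for $p>p_0$. In particular $\omega_\cL^x$ has a density in $L^{p'}(\sigma)$, so the estimate extends to all $f\in L^p(\sigma)$. Nontangential convergence follows from Step 1 and the density of continuous functions.
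\end{proof}

\section{A localization with singular harmonic measure}\label{sec:singular}

In this section $t=x_d$. Let $\Omega\subset\{t>0\}$ be a bounded smooth domain whose boundary contains an open disc in $\{t=0\}$, and let $P$ be a smaller concentric open disc. Let $\lambda_0$ be a smooth generalized distance that equals $\lambda$ near $\pO$. Choose $\zeta\in C_c^\infty(\R^d)$ with $0\le\zeta\le1$, with $\zeta=1$ near $\overline P$, and with $\lambda_0=t$ on $\Omega\cap\supp\zeta$. Fix a nonzero $\beta\in C_c^\infty((1,2))$ with $0\le\beta\le1/2$, and put
\[
\hat\lambda^2=\lambda_0^2\Big(1+\zeta\sum_{k\ge1}\beta(N_kt)\cos(N_kx_1)\Big),\qquad N_k=2^{k^2}.
\]
The terms of the sum have disjoint supports, so $\hat\lambda$ is a generalized distance. Let $\eta=\delta\hat\lambda$.

After dilation by $N_k$, the $k$th layer is described by a \emph{model problem} in the half-space $\{t>0\}$, with horizon
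\[
\eta^2=\delta^2(t^2+\mu),\qquad\mu=t^2\beta(t)\cos x_1 .
\]
Constants below may depend on $\Omega$ and $\beta$, but not on $\delta$.

For small $\delta$, \eqref{eq:cons} gives
\begin{equation}\label{eq:sqrt}
\cL\lambda^{1/2}\ge c\lambda^{-3/2}
\end{equation}
near $\pO$, and everywhere in the model problem. For a boundary point $\xi$, it also gives $|\cL(|\cdot-\xi|^2)|\lesssim R/\lambda$ on $B(\xi,R)$. So $C(\lambda/R)^{1/2}+|\cdot-\xi|^2/R^2$ is a supersolution in $B(\xi,R)$. It is at least $1$ outside this ball. By optional stopping,
\begin{equation}\label{eq:stay}
\PP_y\big(\text{the chain ever leaves }B(\xi,R)\big)\lesssim(|y-\xi|/R)^{1/2}.
\end{equation}
This holds for small $R$ in $\Omega$, and for all $R$ in the model problem.

\subsection{The model problem}

By \eqref{eq:sqrt}, the model chain satisfies
\begin{equation}\label{eq:sum}
\E_y\sum_{n\ge0}\frac{t(X_n)^{-3/2}}{\Phi(X_n)}\lesssim y_d^{1/2}.
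\end{equation}
Since $\Phi\approx(\delta t)^{-2}$, the sum of the heights $t(X_n)$ is finite almost surely. So the chain converges to a boundary point $X_\infty$. Put $u(y)=\E_y\cos(X_{\infty,1})$. This is a bounded solution. It depends only on $(x_1,t)$ and is $2\pi$-periodic in $x_1$.

Lebesgue measure on the boundary gives $\cos x_1$ mean zero. The next lemma shows that the chain does not. The discrepancy cancels at order $\delta^2$ and first appears at order $\delta^4$.

\begin{lemma}\label{lem:model}
As $t\to\infty$, $u$ converges uniformly to a constant $c_\delta$. With $\kappa=\int z_1^2z_2^2\rho(z)\,dz>0$,
\[
c_\delta=-\frac{\kappa^2\delta^4}4\int_1^2t^2\beta(t)e^{-t}\,dt+O(\delta^5).
\]
In particular, $c_\delta\neq0$ for small $\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: behavior at both ends.} Let $S(T)$ and $I(T)$ be the supremum and infimum of $u$ on $\{t\ge T\}$. A chain started above height $2T$ must visit the layer $\{T\le t\le2T\}$. So these are also the supremum and infimum on that layer. For $T\ge1$, periodicity and Lemma \ref{lem:harnack}, applied to $S(T)-u$, give
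\[
S(T)-I(4T)\lesssim S(T)-S(4T).
\]
Both $S$ and $I$ are monotone and bounded, so they have a common limit $c_\delta$.

Let $h=e^{-t}\cos x_1$. It is harmonic, and \eqref{eq:cons} gives $|\cL h|\lesssim\delta t^{-3/2}$. Since $u-h=-\E\sum_n(\cL h/2\Phi)(X_n)$, \eqref{eq:sum} gives
\begin{equation}\label{eq:uh}
|u-h|\lesssim\delta\,t^{1/2}.
\end{equation}

\emph{Step 2: a Green's identity.} All integrals below are taken over $(x_1,t)\in(0,2\pi)\times(0,\infty)$. The symmetry of $\cL$ holds for these integrals by periodicity. Where $\eta=\delta t$ on $B_x$, Lemma \ref{lem:flux} and its proof give $\cL t=0$ and $J_t\cdot e_d=A_\delta$, with
\[
A_\delta:=A(\delta e_d)e_d\cdot e_d=1+O(\delta^2).
\]
In particular, $\cL t$ is supported in $\{1/2<t<3\}$.

Multiply $t$ by a smooth function of $t$ that cuts it off at a small scale $a$ and at a large scale $b$. Call the product $W$. Then $\cL W$ is the sum of $\cL t$ and two functions of $t$ alone, supported where $t\approx a$ and where $t\approx b$. By scaling, their $L^1(dt)$ norms do not depend on $a$ and $b$. Since $\cL W=-\dv J_W$, their integrals in $t$ are $-A_\delta$ and $A_\delta$, respectively. Let $a\to0$ and $b\to\infty$ in $\int u\,\cL W=0$. By \eqref{eq:uh}, the term at height $a$ tends to zero. We obtain
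\begin{equation}\label{eq:green}
2\pi A_\delta\,c_\delta=-\int u\,\cL t .
\end{equation}

Next, orthogonality of spherical harmonics gives, for every radius $r$,
\[
r^{-1}\int\rho(z)\,z_d\,\big(h(x+rz)-h(x)\big)\,dz=\partial_th(x).
\]
So the inner integral in the second formula \eqref{eq:B} for $\cB(t,h)$ does not depend on the horizon. Subtract the same expression for the horizon $\delta t$, whose operator annihilates $t$. The two horizons differ only for $1<t<2$, and we get
\begin{equation}\label{eq:cancel}
\int h\,\cL t=0 .
\end{equation}

\emph{Step 3: expansion in $\delta$.} Put $m=\eta^2$ and $K\phi(x)=\int\rho(z)\phi(x+\eta(x)z)\,dz$. The adjoint is
\[
K^*\phi(x)=\int\frac{\rho(z)\,\phi(x_z)}{1+z\cdot\nabla\eta(x_z)}\,dz ,
\]
and $\cL\phi=m^{-1}(\phi K1-K\phi)+\phi K^*(m^{-1})-K^*(m^{-1}\phi)$. For smooth $\phi$, both $K\phi$ and $K^*\phi$ are smooth even functions of $\delta$. Taylor's theorem gives
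\[
K\phi=\phi K1+\tfrac12m\Delta\phi+\tfrac\kappa8m^2\Delta^2\phi+O(\delta^6).
\]
The Taylor coefficients of $K^*$ are the adjoints of those of $K$. Hence, locally uniformly in $\{t>0\}$,
\[
\cL\phi=-\Delta\phi-\tfrac\kappa8\big(m\Delta^2\phi+\Delta^2(m\phi)-\phi\Delta^2m\big)+O(\delta^4).
\]
For harmonic $\phi$ this becomes
\begin{equation}\label{eq:exp}
\cL\phi=-\tfrac\kappa2\big(\nabla\Delta m\cdot\nabla\phi+\nabla^2m:\nabla^2\phi\big)+O(\delta^4).
\end{equation}
Put $w=\frac12\kappa\delta^2\partial_t\mu$. Taking $\phi=t$ gives $\cL t=-\Delta w+O(\delta^4)=\cL w+O(\delta^4)$. All these functions are supported in $\{1/2<t<3\}$. By \eqref{eq:cancel}, \eqref{eq:uh} and $\cL u=0$,
\[
\int u\,\cL t=\int(u-h)\,\cL t=\int(u-h)\,\cL w+O(\delta^5)=-\int w\,\cL h+O(\delta^5).
\]
Insert \eqref{eq:exp} with $\phi=h$. The terms that are quadratic in $\mu$ contain the factor $\cos^3x_1$ or $\cos x_1\sin^2x_1$, so they integrate to zero. The remaining term comes from $\nabla^2(t^2):\nabla^2h=2h$. Since $\partial_th=-h$,
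\[
\int u\,\cL t=\frac{\kappa^2\delta^4}2\int h\,\partial_t\mu+O(\delta^5)=\frac{\pi\kappa^2\delta^4}2\int_1^2t^2\beta(t)e^{-t}\,dt+O(\delta^5).
\]
The lemma now follows from \eqref{eq:green}.
\end{proof}

\subsection{Superposition of the layers}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Fix a small $\delta$ and a point $x\in\Omega$. We claim that, for every $g\in C_c(P)$,
\begin{equation}\label{eq:weak}
\lim_{k\to\infty}\int g(\xi)\big(\cos(N_k\xi_1)-c_\delta\big)\,d\omega_\cL^x(\xi)=0 .
\end{equation}
Fix $T\ge1$. For large $k$, stop the chain when first $\lambda(X_n)\le T/N_k$. At that time it lies in the layer
\[
S_k=\{T/(2N_k)\le\lambda\le T/N_k\}.
\]
By the strong Markov property, it suffices to estimate the integral in \eqref{eq:weak} uniformly over starting points $y\in S_k$. Let $y^*$ be the boundary point nearest to $y$. By \eqref{eq:stay}, $\E_y|g(X_\infty)-g(y^*)|\to0$ uniformly on $S_k$. So we need only estimate $\E_y\cos(N_kX_{\infty,1})-c_\delta$ when $y^*\in\supp g$.

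Dilate by $N_k$. Since $N_{k+1}/N_k\to\infty$, there are $a_k\to0$ and $b_k\to\infty$ such that the dilated chain and the model chain have the same transition density in
\[
\{t>a_k\}\cap B(N_ky^*,b_k).
\]
Run the two chains together until they leave this set. By \eqref{eq:stay}, they leave the ball first with probability $O((T/b_k)^{1/2})$. Otherwise they reach a common point of height at most $a_k$. By \eqref{eq:stay} again, both then end within $a_k^{1/2}$ of the projection of that point, except with probability $O(a_k^{1/4})$. Therefore
\[
\E_y\cos(N_kX_{\infty,1})-u(N_ky)\to0
\]
uniformly in such $y$. The upper limit of the modulus of the integral in \eqref{eq:weak} is thus at most $\|g\|_\infty\sup_{t\ge T/2}|u-c_\delta|$. Letting $T\to\infty$ proves the claim.

By density, \eqref{eq:weak} holds for every bounded Borel $g$ that vanishes outside $P$. Choose an indicator function $g$ such that $g\,\omega_\cL^x$ is the absolutely continuous part of $\omega_\cL^x|_P$. The Riemann--Lebesgue lemma gives $c_\delta\int g\,d\omega_\cL^x=0$. Since $c_\delta\ne0$, the measure $\omega_\cL^x|_P$ is singular. It is nonzero for $x$ near the center of $P$ by \eqref{eq:stay}, and hence for all $x$ by Lemma \ref{lem:harnack}.

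The estimate $(\mathrm D_p)$ would give $|u_f(x)|\le C(x)\|f\|_{L^p(\sigma)}$, and so $\omega_\cL^x\ll\sigma$. It therefore fails for every $p<\infty$. Finally, choose a compact set $E\subset P$ with $\sigma(E)=0$ and $\omega_\cL^x(E)>0$. The bounded solution $y\mapsto\omega_\cL^y(E)$ is positive by Lemma \ref{lem:harnack}. It tends to zero at every point of $\pO\setminus E$ by \eqref{eq:stay}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The results above separate two regimes of heterogeneous localization. With a sufficiently fast superlinear rate, the nonlocal Dirichlet problem accepts rough data on the same domains as the Laplacian. With a linear rate, the answer depends on how the horizon is built from the distance function. A Carleson condition is sufficient, while bounds on derivatives of all orders are not, even on a smooth domain and for arbitrarily small $\delta$.

Several questions remain open. We have not shown that the exponent $4$ in \eqref{eq:Dini} is optimal, and the cancellation \eqref{eq:cancel} suggests that it can be increased on smooth domains. Theorem \ref{thm:B} does not identify $p_0$, and we do not know whether one can take $p_0<2$ on Lipschitz domains for small $\delta$. Theorem \ref{thm:N} does not cover linear localization. Finally, our proofs of the Dirichlet estimates rely on positivity, so peridynamic systems will require another method.

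\end{document}
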